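\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OP}[1]{\operatorname{#1}}
\newcommand{\BF}[2]{\langle #1,#2 \rangle}
\newcommand{\ep}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Finite Symplectic Actions on Hypersymplectic Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a finite group of diffeomorphisms of a closed $4$-manifold which fixes three closed $2$-forms spanning a positive definite subspace at every point. We show that the group acts holomorphically and symplectically for some complex structure of a $K3$ surface or a torus. On simply connected manifolds there are therefore exactly $84$ such non-trivial groups up to smooth conjugacy. The proof extends the recent solution of Donaldson's hypersymplectic conjecture from manifolds to orbifolds.
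\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Three closed $2$-forms $\omega,\alpha,\beta$ on an oriented $4$-manifold form a \emph{hypersymplectic triple} if every non-trivial linear combination of them has positive square at every point. On a $K3$ surface, an example is given by a K\"ahler form together with the real and imaginary parts of a holomorphic $2$-form. Every finite group of symplectic automorphisms fixes such a triple. These holomorphic actions are classified as follows, where $\Lambda$ is the $K3$ lattice.

\begin{thm}[\cite{Ni,Mu,Xi,Ha}] \label{thm:hol}
Exactly $79$ non-trivial finite groups occur as groups of symplectic automorphisms of $K3$ surfaces. Their images in $\OP{O}(\Lambda)$ form $84$ conjugacy classes: two for each of
\begin{equation} \label{five}
 Q_8,\quad T_{24},\quad \mathfrak{S}_5,\quad L_2(7),\quad \mathfrak{A}_6,
\end{equation}
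and one for each of the other groups. Two groups of symplectic automorphisms with conjugate images are members of one connected family.
\end{thm}

See \cite[Sections 8 and 9]{Ha}, and also \cite{Wh} for the last assertion. The theorem rests on the Torelli theorem, and so on an invariant integrable complex structure. In this paper, we show that the existence of such a structure follows from the open condition of positivity.

\begin{mainthm}
Let $X$ be a closed connected oriented $4$-manifold. Let $G$ be a finite group of diffeomorphisms of $X$ which fixes each member of a hypersymplectic triple $T$. Then $X$ has a structure of a $K3$ surface or a complex torus on which $G$ acts holomorphically and symplectically. More precisely, normalize $T$ by a constant linear change so that its three cohomology classes are orthonormal. Then $T$ is joined to a hyperk\"ahler triple by a path of $G$-invariant hypersymplectic triples with constant cohomology classes.
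\end{mainthm}

Together with Theorem \ref{thm:hol}, this gives a classification in the smooth category.

\begin{cor} \label{cor:84}
Consider pairs $(X,G)$, where $X$ is a closed simply connected $4$-manifold and $G\neq 1$ is a finite subgroup of $\OP{Diff}(X)$ which fixes some hypersymplectic triple. Up to conjugation by diffeomorphisms, there are exactly $84$ such pairs, and they are distinguished by the actions on the lattice $H^2(X,\Z)$. Unless $G$ is one of the groups (\ref{five}), the pair is determined by the abstract group $G$.
\end{cor}

Main Theorem is the case $Y=X/G$ of the following result.

\begin{thm} \label{thm:orb}
Every normalized hypersymplectic triple on a closed connected oriented $4$-orbifold $Y$ is joined to a hyperk\"ahler triple by a path of hypersymplectic triples with constant cohomology classes.
\end{thm}

Let us describe earlier work. Chen and Kwasik \cite{CK} studied finite groups preserving one symplectic form on a homotopy $K3$ surface. They asked whether the groups and their fixed point data must be those of holomorphic actions, and what large symmetry says about the smooth structure (see \cite[Section 3]{Ch1}). Main Theorem answers these questions when the invariant form belongs to an invariant triple, and it determines the action itself. Donaldson \cite{Do} asked whether a closed hypersymplectic $4$-manifold is hyperk\"ahler, and Fine and Yao \cite{FY} stated the conjecture with fixed cohomology classes. Fine, He and Yao \cite{FHY} proved it for triples with a circle symmetry. The case of an arbitrary manifold was settled in a recent preprint of OpenAI, whose main result we use.

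\begin{thm}[{\cite[Theorem 1.1]{OA}}] \label{thm:OA}
Theorem \ref{thm:orb} holds if $Y$ is a manifold.
\end{thm}

The proof in \cite{OA} passes through a torus fibration, whose fiber has a non-zero isotropic class. For each of Mukai's eleven maximal groups, the invariant lattice $\Lambda^G$ is positive definite of rank $3$ (see \cite{Ha}). Hence there is no invariant fibration, and that proof cannot be carried out equivariantly. Instead, we resolve the quotient, as Nikulin \cite{Ni} and Xiao \cite{Xi} did for holomorphic actions and Chen \cite{Ch2} did for actions preserving one symplectic form. We apply Theorem \ref{thm:OA} to the resolution. The resulting path has no given relation to the exceptional curves. Our task is to show that these curves survive along the path, and that the whole path can be contracted back to the orbifold.

Our results have two limits. They say nothing about a group which is only known to preserve a single symplectic form. For a group which rotates the three forms, we determine the action only on cohomology (Proposition \ref{prop:rot}).

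Here is the plan of the paper. Section \ref{sect:basic} fixes notation and collects the facts we use. In Section \ref{sect:res}, we put a hypersymplectic triple on the resolution of $Y$. Section \ref{sect:curves} contains the central argument. We identify the exceptional curves with the simple roots of a root system in $\Lambda$, by following pseudoholomorphic spheres backwards from the hyperk\"ahler end of the path. In Section \ref{sect:normal}, we make two of the three forms constant near these curves. In Section \ref{sect:contr}, we contract the curves. The theorems are proved in Section \ref{sect:proof}, and Section \ref{sect:app} gives applications.

\section{Basic facts on triples} \label{sect:basic}

\subsection{Definitions}

Orbifolds are effective and oriented. A form on an orbifold is smooth if it is smooth in the uniformizing charts. We write a triple of real $2$-forms as
\begin{equation}
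 T=(\omega,\alpha,\beta)=(\omega,\Omega),\qquad \Omega=\alpha+i\beta .
\end{equation}
It is \emph{positive} at a point if its Gramian matrix for the wedge product is positive definite there. Thus $T$ is hypersymplectic if it is closed and positive everywhere. A hypersymplectic triple is \emph{normalized} if the integral of its Gramian matrix is the identity. It is \emph{hyperk\"ahler} if its Gramian matrix is scalar at every point.

\begin{defn}
A \emph{deformation} is a smooth path $T_t$, $0\leq t\leq 1$, of hypersymplectic triples whose three cohomology classes do not depend on $t$.
\end{defn}

We concatenate deformations after reparametrizing them to be constant near the ends. If $\phi_t$ is an isotopy with $\phi_0=\OP{id}$, then $\phi_t^*T_t$ is again a deformation.

A $2$-form $\omega$ \emph{tames} an almost complex structure $J$ if $\omega(v,Jv)>0$ for all $v\neq 0$. This condition is open, and it is convex in $\omega$. The next lemma is linear algebra.

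\begin{lem}[cf.\ \cite{Do}, {\cite[Section 2]{OA}}] \label{lem:lin}
Let $(\omega,\alpha,\beta)$ be a positive triple.
\begin{enumerate}
\item There is a unique almost complex structure $J$ such that $\omega$ tames $J$ and $\alpha,\beta$ are of type $(2,0)+(0,2)$. If $\omega'$ also tames $J$, then $(\omega',\alpha,\beta)$ is positive.
\item A real tangent $2$-plane is $J$-invariant if and only if $\Omega$ vanishes on it.
\item Let $\sigma$ be the $(2,0)$-form with real part $\alpha$. Then $\sigma$ has no zero, and
\begin{equation} \label{ab}
 \beta=a\OP{Re}\sigma+b\OP{Im}\sigma
\end{equation}
for functions $a,b$ with $b$ nowhere zero. In particular, $c_1(J)=0$.
\end{enumerate}
\end{lem}

On a connected space the sign of $b$ is constant, and a deformation does not change it. Replacing $\beta$ by $-\beta$ if necessary, \emph{we always assume $b>0$}. Then $\Omega$ determines $J$.

We call a hypersymplectic triple \emph{K\"ahler} if $J$ is integrable, $\Omega=\sigma$ is holomorphic and $\omega$ is of type $(1,1)$. A hyperk\"ahler triple is the same as a K\"ahler triple with $\omega^2=\alpha^2$. A closed connected manifold with a K\"ahler triple is a $K3$ surface or a complex torus (see \cite{BHPV}).

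On a complex surface we put $d^cf=-\frac14\,df\circ J$. Then $dd^c=\frac i2\partial\bar\partial$ and
\begin{equation} \label{ddc}
 (df\wedge d^cf)(v,Jv)=\tfrac14\bigl(df(v)^2+df(Jv)^2\bigr).
\end{equation}

\subsection{Facts}

We identify homology classes of surfaces with their Poincar\'e duals. The intersection form is denoted by $\BF{~}{~}$.

\begin{thm}[\cite{Gr}, {\cite[Section 2.6 and Chapter 5]{MS}}] \label{thm:curves}
Let $(M,J)$ be a closed almost complex $4$-manifold with $c_1(J)=0$.
\begin{enumerate}
\item The class $v$ of a somewhere injective $J$-holomorphic sphere satisfies $\BF vv\geq -2$. Equality holds if and only if the sphere is embedded.
\item Two distinct embedded $J$-holomorphic spheres have non-negative intersection number. If it is $0$, they are disjoint. If it is $1$, they meet transversally at one point.
\item Suppose that a symplectic form tames $J$, that $J_n\to J$ smoothly, and that $v\neq 0$ is the class of a $J_n$-holomorphic sphere for every $n$. Then $v=\sum m_kv_k$, where the $m_k$ are positive integers and the $v_k$ are classes of somewhere injective $J$-holomorphic spheres.
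\end{enumerate}
\end{thm}

We also need Yau's theorem for orbifolds.

\begin{thm}[see {\cite[Section 6.5]{Jo}}, \cite{Fa}] \label{thm:yau}
Let $(Y,\omega)$ be a compact connected K\"ahler orbifold of complex dimension $2$. Let $\mu$ be a positive volume form with $\int\mu=\int\omega^2$. Then the class of $\omega$ contains a K\"ahler form whose square is $\mu$.
\end{thm}

Let $\Gamma\neq 1$ be a finite subgroup of $\OP{SU}(2)$, and let $S_\Gamma$ be the minimal resolution of $\C^2/\Gamma$. The form $dz_1\wedge dz_2$ extends to a nowhere vanishing holomorphic form $\Omega_\Gamma$ on $S_\Gamma$. The exceptional set $E_\Gamma$ consists of smooth rational $(-2)$-curves, and its dual graph is a Dynkin diagram of type $A$, $D$ or $E$.

\begin{lem} \label{lem:rho}
There is a smooth function $\rho$ on $S_\Gamma\setminus E_\Gamma$ such that $\rho\to-\infty$ along $E_\Gamma$ and $dd^c\rho$ extends to a K\"ahler form on $S_\Gamma$.
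\end{lem}
\begin{proof}
Embed $\C^2/\Gamma$ in $\C^3$ with coordinates $x_1,x_2,x_3$. The resolution is the blow-up of an ideal $(f_0,\ldots,f_k)$ supported at the singular point, so it is embedded in $\C^3\times\mathbb{P}^k$. Take $\rho=\sum|x_j|^2+\log\sum|f_j|^2$.
\end{proof}

\begin{lem} \label{lem:germ}
Let $S'$ be a complex surface with a nowhere vanishing holomorphic $2$-form $\Omega'$. Let $E'\subset S'$ be a configuration of smooth rational $(-2)$-curves. Any isomorphism from the dual graph of $E_\Gamma$ to that of $E'$ is induced by a biholomorphism $\psi$ between neighborhoods of $E_\Gamma$ and $E'$ with $\psi^*\Omega'=\Omega_\Gamma$.
\end{lem}
\begin{proof}
The configuration $E'$ contracts to a rational double point isomorphic to the germ $\C^2/\Gamma$ (see \cite[Chapter III]{BHPV}). By Hartogs' theorem, $\Omega'$ lifts to a $\Gamma$-invariant germ $f\,dz_1\wedge dz_2$ with $f(0)\neq 0$. After a homothety we have $f(0)=1$. Moser's argument with the radial primitive is holomorphic and $\Gamma$-equivariant, and it reduces $f$ to $1$. Lifting to the resolutions gives $\psi$ with $\psi^*\Omega'=\Omega_\Gamma$.

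Finally, every automorphism of the Dynkin diagram is induced by the normalizer of $\Gamma$ in $\OP{SU}(2)$ (cf.\ \cite[Section 6]{Sl}). For $A_n$, use $(z_1,z_2)\mapsto(z_2,-z_1)$. For $D_n$ with $n\geq 5$, use the binary dihedral group of twice the order. For $D_4$ and $E_6$, use the binary octahedral group. These maps preserve $\Omega_\Gamma$, and we compose $\psi$ with one of them.
\end{proof}

The last fact is a logarithmic cut-off. It is an instance of Gromov's local flexibility for open relations (cf.\ \cite{BH}). Let $Z$ be a compact submanifold without boundary of an oriented $4$-manifold. Identify a tubular neighborhood of $Z$ with a disc bundle. Let $r$ be the fiber norm, $R$ the Euler vector field and $m_u$ the multiplication by $u$.

\begin{lem} \label{lem:cut}
Let $T_t,T'_t$ ($0\leq t\leq 1$) be smooth families of triples of closed $2$-forms on this neighborhood. Suppose that $T'_t-T_t$ pulls back to zero on $Z$, and that the segment from $T_t$ to $T'_t$ consists of positive triples at each point of $Z$. Set
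\begin{equation} \label{prim}
 \lambda_t=\int_0^1 m_u^*\,\iota_R(T'_t-T_t)\,\frac{du}{u}.
\end{equation}
Then there is a function $\chi=\chi(r)$, equal to $1$ near $Z$ and supported in an arbitrarily thin tube, such that $T''_t=T_t+d(\chi\lambda_t)$ satisfies the following:
\begin{enumerate}
\item $T''_t=T'_t$ near $Z$;
\item on the support of $\chi$, the convex hull of $T_t,T'_t,T''_t$ consists of positive triples.
\end{enumerate}
\end{lem}
\begin{proof}
We have $d\lambda_t=T'_t-T_t$ and $|\lambda_t|\leq Cr$, uniformly in $t$. Hence
\begin{equation}
 T''_t=(1-\chi)T_t+\chi T'_t+d\chi\wedge\lambda_t .
\end{equation}
By compactness, there are $r_0,\delta>0$ such that, on $\{r\leq r_0\}$, every triple within $\delta$ of the segment from $T_t$ to $T'_t$ is positive. Since $\int_0 dr/r$ diverges, we can choose $\chi$ with values in $[0,1]$, supported in any given tube inside $\{r<r_0\}$, and with $\sup r|\chi'(r)|$ as small as we wish. Then $|d\chi\wedge\lambda_t|<\delta$.
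\end{proof}

\section{Resolution of hypersymplectic orbifolds} \label{sect:res}

Let $Y$ and $T=(\omega,\Omega)$ be as in Theorem \ref{thm:orb}. By Theorem \ref{thm:OA}, we may assume that $Y$ has a singular point.

\begin{lem} \label{lem:flat}
The singular set of $Y$ is finite. After a deformation of $T$, each singular point has a chart $\{|z|<r_0\}/\Gamma$, with $\Gamma\subset\OP{SU}(2)$, in which
\begin{equation} \label{flat}
 \omega=dd^c|z|^2,\qquad \Omega=dz_1\wedge dz_2 .
\end{equation}
\end{lem}
\begin{proof}
Take a chart in which the isotropy group $\Gamma$ acts linearly. Let $Q$ be the Gramian matrix of $T(0)$ with respect to a constant volume form. The constant triple $T'=Q^{-1/2}T(0)$ is $\Gamma$-invariant and hyperk\"ahler, so it has the form (\ref{flat}) in suitable linear coordinates. Hence $\Gamma\subset\OP{SU}(2)$, and $\Gamma$ acts freely outside $0$.

The matrices $(1-s)+sQ^{-1/2}$ are invertible for $0\leq s\leq 1$. So Lemma \ref{lem:cut} applies with $Z=\{0\}$ and $r=|z|$. The form $\chi\lambda$ is $\Gamma$-invariant, and $T+s\,d(\chi\lambda)$ is the required deformation.
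\end{proof}

From now on we assume (\ref{flat}). Let $\pi:M\to Y$ be the minimal resolution in these charts, and let $U\subset M$ be the preimage of the union of the charts. We denote the exceptional set by
\begin{equation}
 E=C_1\cup\cdots\cup C_n .
\end{equation}
The points where two curves $C_i$ meet are called \emph{nodes}. The form $\Omega$ and the structure $J$ extend to $\Omega_0=\alpha_0+i\beta_0$ and $J_0$ on $M$. On $U$, the structure $J_0$ is integrable and $\Omega_0$ is holomorphic without zeros. Lemma \ref{lem:rho} gives a function $\rho$ on $U\setminus E$ and a K\"ahler form $\kappa=dd^c\rho$ on $U$. We also put $q=|z|^2$.

Choose $0<q_1<q_2<r_0^2$. Take a smooth convex function $h$ with $h'=0$ on $[0,q_1]$, $h'>0$ on $(q_1,\infty)$ and $h'=1$ on $[q_2,\infty)$. Let $\widehat\omega$ be the closed form on $M$ which equals $dd^ch(q)$ on $U$ and $\omega$ elsewhere. Then
\begin{equation} \label{semi}
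 \widehat\omega=0 \text{ on } \{q\leq q_1\},\qquad
 \widehat\omega \text{ tames } J_0 \text{ on } M\setminus\{q\leq q_1\}.
\end{equation}
Take a function $\chi$ with compact support in $U$ and equal to $1$ on $\{q\leq q_2\}$. The form $\eta=dd^c(\chi\rho)$ extends smoothly to $M$. For small $\ep>0$, the form
\begin{equation}
 \omega^\ep=\widehat\omega+\ep\eta
\end{equation}
tames $J_0$. Thus $(\omega^\ep,\Omega_0)$ is a hypersymplectic triple on $M$. We set
\begin{equation}
 w=[\widehat\omega],\qquad \xi=[\eta],\qquad
 \Pi=\R w+\R[\alpha_0]+\R[\beta_0]\subset H^2(M,\R).
\end{equation}

\begin{prop} \label{prop:path}
The classes $w,[\alpha_0],[\beta_0]$ are orthonormal, and $\xi\in\Pi^\perp$. For every small $\ep>0$, there is a deformation $T_t=(\omega_t,\Omega_t)$ from $(\omega^\ep,\Omega_0)$ to a K\"ahler triple. Its endpoint makes $M$ a $K3$ surface.
\end{prop}
\begin{proof}
As a form on $Y$, the difference $\widehat\omega-\omega$ is exact. So the three classes are orthonormal. The forms $\widehat\omega,\alpha_0,\beta_0$ pull back to zero on every $C_i$, and hence they are exact on $U$. Since $\eta$ has compact support in $U$, we get $\xi\in\Pi^\perp$.

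It follows that $(c\,\omega^\ep,\Omega_0)$ is normalized for some $c>0$. We apply Theorem \ref{thm:OA} to this triple, and divide the first form by $c$. The endpoint is not a torus, since $M$ contains a sphere of square $-2$.
\end{proof}

\section{Persistence of exceptional curves} \label{sect:curves}

Let $J_t$ and $\sigma_t$ be associated with $T_t$ by Lemma \ref{lem:lin}. The aim of this section is the following:

\begin{prop} \label{prop:persist}
Suppose that $\ep$ is small enough. For all $i$ and $t$, there is a unique embedded $J_t$-holomorphic sphere $C_{i,t}$ in the class $[C_i]$. It depends smoothly on $t$.
\end{prop}

The difficulty is that $\Pi^\perp$ might contain roots other than those spanned by the $C_i$. If so, the curves $C_i$ could break as $t$ increases. We therefore begin with classes which cannot break, and identify them afterwards.

\subsection{Classes of small area}

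By Proposition \ref{prop:path}, the lattice $H^2(M,\Z)$ is even of signature $(3,19)$. Hence $\Pi^\perp$ is negative definite, and
\begin{equation}
 \Phi=\{v\in H^2(M,\Z)\cap\Pi^\perp \mid \BF vv=-2\}
\end{equation}
is a finite root system. It contains the classes $[C_i]$. Set $K=\max_{v\in\Phi}|\BF\xi v|$. Note that $M$, $\Pi$, $\xi$ and $K$ do not depend on $\ep$.

\begin{lem} \label{lem:gap}
The following holds for all small $\ep>0$. If $v\in H^2(M,\Z)$ satisfies
\begin{equation} \label{small}
 \BF vv\geq -2,\qquad \BF v{[\Omega_0]}=0,\qquad 0<\BF v{w+\ep\xi}\leq K\ep,
\end{equation}
then $v\in\Phi$ and $\BF\xi v>0$.
\end{lem}
\begin{proof}
Write $v=xw+v'$ with $v'\in\Pi^\perp$, and put $\|v'\|^2=-\BF{v'}{v'}$. Then $\|v'\|^2\leq x^2+2$, and
\begin{equation}
 |x|\leq K\ep+\ep\|\xi\|\,\|v'\|\leq K\ep+\ep\|\xi\|\,(|x|+\sqrt2).
\end{equation}
So $|x|\leq C\ep$ for small $\ep$, with $C$ independent of $v$ and $\ep$. In particular, $v$ lies in a finite set independent of $\ep$. The non-zero values of $|x|$ on this set have a positive minimum. Hence $x=0$ for small $\ep$. Now $v$ is a non-zero vector of an even negative definite lattice with $\BF vv\geq-2$, so $v\in\Phi$. The last condition in (\ref{small}) gives $\BF\xi v>0$.
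\end{proof}

We fix such an $\ep$, and then a deformation $T_t$ as in Proposition \ref{prop:path}. On the $K3$ surface $(M,J_1)$, every $v\in\Phi$ is of type $(1,1)$. By the Riemann--Roch theorem, $v$ or $-v$ is effective. Since $w+\ep\xi$ is a K\"ahler class, we have $\BF\xi v\neq 0$. Therefore
\begin{equation}
 \Phi^+=\{v\in\Phi\mid\BF\xi v>0\}
\end{equation}
is a system of positive roots. Let $\Delta$ be its set of simple roots.

\begin{lem} \label{lem:nobreak}
Let $d\in\Delta$. Suppose that $d=\sum m_kv_k$ with positive integers $m_k$ and integral classes $v_k$ such that
\begin{equation}
 \BF{v_k}{v_k}\geq-2,\qquad \BF{v_k}{[\Omega_0]}=0,\qquad \BF{v_k}{w+\ep\xi}>0 .
\end{equation}
Then the sum has one term, and its coefficient is $1$.
\end{lem}
\begin{proof}
Since $\BF d{w+\ep\xi}\leq K\ep$, each $v_k$ satisfies (\ref{small}). So $v_k\in\Phi^+$. A simple root is not a sum of two or more positive roots.
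\end{proof}

\subsection{Deformations of spheres}

A pseudoholomorphic $(-2)$-sphere disappears under a general change of $J$. It survives here because $\Omega_t$ stays closed and keeps its class. The argument is modeled on McLean's deformation theory of special Lagrangian submanifolds \cite{Mc}.

\begin{lem} \label{lem:open}
An embedded $J_{t_0}$-holomorphic sphere $C$ extends to a smooth family of embedded $J_t$-holomorphic spheres for $t$ near $t_0$.
\end{lem}
\begin{proof}
For a small section $\nu$ of the normal bundle $N$ of $C$, let $e_\nu:C\to M$ be its graph in a tubular neighborhood. By Lemma \ref{lem:lin}(2), we have to solve
\begin{equation}
 \mathcal F(t,\nu):=(e_\nu^*\alpha_t,\;e_\nu^*\beta_t)=0 .
\end{equation}
Since $[\Omega_t]$ is constant, both components have integral zero. We regard $\mathcal F$ as a smooth map from sections of class $C^{k+1,\gamma}$ to pairs of $2$-forms of class $C^{k,\gamma}$ with integral zero. Here $k\geq 1$ and $0<\gamma<1$.

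We compute at $(t_0,0)$ and omit the index $t_0$. As $C$ is Lagrangian for $\alpha$, the map $\nu\mapsto\theta=(\iota_\nu\alpha)|_C$ identifies $N$ with $T^*C$. By (\ref{ab}), we have $(\iota_\nu\beta)|_C=a\theta-b\,\theta\circ J$. By Cartan's formula, the derivative of $\mathcal F$ in $\nu$ is
\begin{equation} \label{linearized}
 \theta\longmapsto\bigl(d\theta,\;d(a\theta-b\,\theta\circ J)\bigr).
\end{equation}
Consider the operator $Lf=d(a\,df-b\,df\circ J)$ on functions on $C$. It is a scalar elliptic operator of second order without a term of order zero. By the maximum principle, its kernel consists of the constants. Its index is zero, so its image is exactly the space of $2$-forms with integral zero.

If $\theta$ is in the kernel of (\ref{linearized}), then $\theta=df$ because $C$ is a sphere. Thus $Lf=0$ and $\theta=0$. Given $2$-forms $\mu_1,\mu_2$ with integral zero, choose $\theta_0$ with $d\theta_0=\mu_1$ and solve
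\begin{equation}
 Lf=\mu_2-d(a\theta_0-b\,\theta_0\circ J).
\end{equation}
Then $\theta_0+df$ is mapped to $(\mu_1,\mu_2)$. So (\ref{linearized}) is an isomorphism, and the implicit function theorem gives a locally unique solution for each $t$ near $t_0$. The solutions are smooth by elliptic regularity. Repeating the argument at each of them for all $k$ gives smoothness in $t$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:persist}}

For $d\in\Delta$, let $I_d$ be the set of $t\in[0,1]$ such that $d$ is the class of an embedded $J_t$-holomorphic sphere.

On the $K3$ surface $(M,J_1)$, the class $d$ is effective. By Lemma \ref{lem:nobreak}, a divisor in this class is reduced and irreducible. It has square $-2$, so it is a smooth rational curve. Thus $1\in I_d$. The set $I_d$ is open by Lemma \ref{lem:open}.

Let $t$ be a limit point of $I_d$. Theorem \ref{thm:curves}(3) gives $d=\sum m_kv_k$, where the $v_k$ are classes of somewhere injective $J_t$-holomorphic spheres. On these spheres $\Omega_t$ vanishes and $\omega_t$ has positive integral, and $\BF{v_k}{v_k}\geq-2$. By Lemma \ref{lem:nobreak}, $d$ itself is the class of such a sphere. This sphere is embedded by Theorem \ref{thm:curves}(1). Hence $I_d$ is closed, and $I_d=[0,1]$.

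Now let $C$ be the $J_0$-holomorphic sphere in the class $d$. We have $\int_C\widehat\omega=\BF dw=0$. By (\ref{semi}), $C$ lies in $\{q\leq q_1\}$. Its image in the affine surface $\C^2/\Gamma$ is a point, so $C$ is one of the $C_i$. This shows $\Delta\subset\{[C_1],\ldots,[C_n]\}$. The classes $[C_i]$ are linearly independent and lie in $\Phi$, which is spanned by $\Delta$. Therefore
\begin{equation}
 \Delta=\{[C_1],\ldots,[C_n]\}.
\end{equation}
This proves the existence of $C_{i,t}$. Uniqueness follows from Theorem \ref{thm:curves}(2), and then smoothness follows from Lemma \ref{lem:open}. \qed

\section{Normal form near exceptional curves} \label{sect:normal}

In this section, we modify the deformation so that it can descend to $Y$.

\begin{prop} \label{prop:normal}
There is a deformation $(\omega_t,\Omega_t)$ from $(\omega^\ep,\Omega_0)$ to a K\"ahler triple such that, on one neighborhood of $E$, we have $\Omega_t=\Omega_0$ and $J_t=J_0$ for all $t$.
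\end{prop}

Put $E_t=\bigcup_iC_{i,t}$. By Theorem \ref{thm:curves}(2), the curves $C_{i,t}$ meet transversally and have the same dual graph as the $C_i$. There is no triple point, since this graph has no triangle. By Lemma \ref{lem:germ}, there is a diffeomorphism $\psi$ from a neighborhood of $E$ to a neighborhood of $E_1$ such that
\begin{equation} \label{psi}
 \psi(C_i)=C_{i,1},\qquad \psi^*\Omega_1=\Omega_0 .
\end{equation}
We connect the identity to $\psi$, first on $E$ and then in the normal directions.

\subsection{Parametrization of the curves}

Let $u:E\to E_t$ be a map which sends each $C_i$ biholomorphically onto $C_{i,t}$. At a node $p\in C_i\cap C_j$ we have $T_pM=T_pC_i\oplus T_pC_j$. So $u$ has a complex linear differential $du:T_pM\to T_{u(p)}M$. We call $u$ \emph{admissible} if $(du)^*\sigma_t=\Omega_0$ at every node. The identity is admissible for $t=0$, and $\psi|_E$ is admissible for $t=1$.

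\begin{lem} \label{lem:param}
There is a smooth family of admissible maps $u_t:E\to E_t$ with $u_0=\OP{id}$ and $u_1=\psi|_E$.
\end{lem}
\begin{proof}
We treat each connected component of $E$ separately. Order its curves so that each one after the first meets exactly one earlier curve. If the diagram has a trivalent vertex, put that curve first. The uniformization of a sphere depends smoothly on parameters (cf.\ \cite{AB}). So the biholomorphisms $C_i\to C_{i,t}$ form a smooth principal $\OP{PGL}(2,\C)$-bundle over $[0,1]$.

On the first curve, we prescribe the values at its nodes, of which there are at most three. The solutions form a principal bundle under $\OP{PGL}(2,\C)$, the affine group of $\C$, $\C^\times$, or the trivial group.

Suppose that $u_t$ has been chosen on the earlier curves. On the next curve, admissibility prescribes the value and a non-zero derivative at the node shared with an earlier curve. There is at most one other node, and we prescribe the value there. The solutions form a principal bundle under $\C$ or the trivial group.

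In each case the group is connected. Hence the bundle has a smooth section with the required values at $t=0$ and $t=1$.
\end{proof}

The velocity of $u_t$ is a vector field along $E_t$, smooth on each curve and single-valued at the nodes. It extends to a smooth time-dependent vector field on $M$. Indeed, near a node we take coordinates in which $E_t=\{z_1z_2=0\}$, and use
\begin{equation}
 V(z_1,z_2)=V(z_1,0)+V(0,z_2)-V(0,0).
\end{equation}
Thus $u_t$ extends to an isotopy of $M$. We pull back $T_t$ by this isotopy, and compose $\psi$ with the inverse of its endpoint. Keeping the notation, we may assume the following:
\begin{enumerate}
\item[(a)] $C_{i,t}=C_i$, and $J_t=J_0$ on $TC_i$;
\item[(b)] $\sigma_t=\Omega_0$ at every node;
\item[(c)] $\psi$ fixes $E$ pointwise, and $\psi^*\Omega_1=\Omega_0$ near $E$.
\end{enumerate}

\subsection{Normal directions}

\begin{defn}
Let $x\in E$. A triple $(\omega',\Omega')$ on $T_xM$ is \emph{good} if $\omega'$ tames $J_0$ and the segment from $(\omega',\Omega')$ to $(\omega',\Omega_0)$ consists of positive triples.
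\end{defn}

This condition is open. A positive triple whose $(2,0)$-form $\sigma$ equals $\Omega_0$ is good. Indeed, since $b>0$ in (\ref{ab}), the last two forms span the same plane along the whole segment.

\begin{lem} \label{lem:good}
There is a deformation $(\omega_t,\Omega_t)$ from $(\omega^\ep,\Omega_0)$ to a K\"ahler triple with the following properties:
\begin{enumerate}
\item $\Omega_t$ pulls back to zero on each $C_i$;
\item $(\omega_t,\Omega_t)$ is good at every point of $E$;
\item $\Omega_1=\Omega_0$ near $E$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with $T_t$ satisfying (a)--(c), and fix a Riemannian metric on $M$. For $x\in C_i$, let $A_{t,x}$ be the set of complex linear maps $F:(T_xM,J_0)\to(T_xM,J_t)$ such that
\begin{equation}
 F|_{T_xC_i}=\OP{id},\qquad F^*\sigma_t=\Omega_0 .
\end{equation}
By (a), this is a non-empty affine space over $\OP{Hom}_\C(T_xM/T_xC_i,\,T_xC_i)$. The latter space is taken with respect to $J_0$, and it does not depend on $t$. The identity belongs to $A_{t,x}$ if $t=0$, and also if $x$ is a node, by (b). By (c), we have $d\psi\in A_{1,x}$, and $d\psi=\OP{id}$ at the nodes.

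Let $F'_t(x)$ be the point of $A_{t,x}$ nearest to the identity, and put
\begin{equation}
 F_t=F'_t+t\,(d\psi-F'_1)\in A_{t,x}.
\end{equation}
This is smooth on $[0,1]\times C_i$. We have $F_0=\OP{id}$ and $F_1=d\psi$, and $F_t=\OP{id}$ at the nodes. The triples $F_t^*T_t$ at the points of $E$ form a compact family of good triples.

For $\delta>0$, take $\zeta_\delta:E\to[0,1]$ which is smooth on each curve, vanishes near the nodes, and equals $1$ outside their $\delta$-neighborhoods. Set
\begin{equation}
 F^\delta_t=\OP{id}+\zeta_\delta(F_t-\OP{id}).
\end{equation}
Then $F^\delta_t\to F_t$ uniformly as $\delta\to0$, so $F^\delta_t$ is invertible for small $\delta$. The endomorphism $(\partial_tF^\delta_t)(F^\delta_t)^{-1}$ kills $TC_i$ and vanishes near the nodes. Using tubular neighborhoods away from the nodes, we realize it as the linearization along $E$ of a vector field on $M$ which vanishes on $E$. The flow $\phi_t$ of this time-dependent field fixes $E$ pointwise and satisfies $d\phi_t=F^\delta_t$ along $E$.

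Next put $\psi'=\phi_1^{-1}\circ\psi$. For $0\leq s\leq 1$, define near $E$
\begin{equation}
 \psi'_s(x)=\exp_x\bigl(s\exp_x^{-1}\psi'(x)\bigr).
\end{equation}
These maps fix $E$ pointwise, and along $E$ we have
\begin{equation} \label{interp}
 d(\phi_1\circ\psi'_s)=(1-s)F^\delta_1+sF_1 .
\end{equation}
For small $\delta$ this is invertible, so the $\psi'_s$ embed a common neighborhood of $E$. Cutting off their velocity field gives an isotopy $\Psi_s$ of $M$, with $\Psi_0=\OP{id}$, which equals $\psi'_s$ near $E$.

Concatenate the deformations $\phi_t^*T_t$ and $(\phi_1\circ\Psi_s)^*T_1$. Property (1) holds because all these diffeomorphisms fix $E$. The endpoint is K\"ahler, and (3) holds because $\phi_1\circ\Psi_1=\psi$ near $E$. As $\delta\to 0$, the values along $E$ of the two pieces tend uniformly to $F_t^*T_t$ and $F_1^*T_1$, respectively. Hence (2) holds for small $\delta$.
\end{proof}

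\subsection{Proof of Proposition \ref{prop:normal}}

Take $T_t=(\omega_t,\Omega_t)$ as in Lemma \ref{lem:good}, and put $T'_t=(\omega_t,\Omega_0)$. We apply Lemma \ref{lem:cut} several times. Each application leaves $\omega_t$ unchanged and adds an exact form to $\Omega_t$. For $t=0,1$ we have $T_t=T'_t$ near $E$, so the endpoints are unchanged if the tubes are thin.

First let $Z$ be the set of nodes, with linear charts in which $E=\{z_1z_2=0\}$. The two axes are invariant under scaling, and $T'_t-T_t$ pulls back to zero on them. By (\ref{prim}), so does $\lambda_t$. Hence the new $\Omega_t$ still pulls back to zero on each $C_i$. The new triple is good along $E$ by Lemma \ref{lem:cut}(2). Moreover, $\Omega_t=\Omega_0$ now holds on a neighborhood of the nodes which is independent of $t$.

Next let $Z=C_i$, for $i=1,\ldots,n$ in turn. In a thin tube, $\lambda_t$ vanishes on all fibers over a neighborhood of the nodes. So the modification is supported in a compact set disjoint from the other curves. It does not affect the hypotheses along those curves, or the equalities already obtained near them.

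At the end, $\Omega_t=\Omega_0$ on a neighborhood of $E$ for all $t$. After shrinking this neighborhood, every $\omega_t$ tames $J_0$ on it. Thus $J_t=J_0$ there. \qed

\section{Contraction of exceptional curves} \label{sect:contr}

It remains to treat the form $\omega_t$, which has positive integral on each $C_i$. We remove this area by a version of inflation along negative curves (cf.\ \cite{LU}). Some care is needed because $\omega_t$ only tames $J_0$. Let $U'=\{q<q'\}\subset U$ for some $q'>0$, and write $J=J_0$.

\begin{lem} \label{lem:down}
Let $\omega'$ be a closed $2$-form on $U'$ which tames $J$ and is cohomologous to $\ep\kappa$. Then there is a closed $2$-form $\overline\omega$ on the orbifold $\pi(U')$ which tames $J$ and agrees with $\omega'$ outside a compact set. If $\omega'$ is K\"ahler, then $\overline\omega$ can be taken K\"ahler.
\end{lem}
\begin{proof}
Rescaling $\rho$, we may take $\ep=1$. Write $\omega'=\kappa+d\lambda$ with a smooth $1$-form $\lambda$ on $U'$.

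(1) We first find a closed taming form $\omega''$ on $U'\setminus E$ with two properties. It agrees with $\omega'$ outside a compact subset of $U'$. Near $E$ it equals $dd^c\varphi$, where $\varphi\to-\infty$ along $E$.

Suppose that $\omega'$ is K\"ahler. Since $U'$ resolves a Stein space with rational singularities, $H^1(U',\mathcal O)=0$. Hence $d\lambda=dd^cf$ for a smooth function $f$ on $U'$. We take $\omega''=\omega'$ and $\varphi=\rho+f$.

In general, choose $c$ so that $V=E\cup\{\rho\leq c\}$ is a compact neighborhood of $E$ in $U'$. Let $\chi$ have compact support in $U'$ and equal $1$ near $V$. The form $\gamma=d(\chi\,d^c\rho)$ extends smoothly over $E$, has compact support, and equals $\kappa$ on $V$. Fix $\delta>0$ such that $\omega'+\delta\gamma$ tames $J$.

Let $C>0$ bound the norm of $\lambda$ on $V$ in the metric of $\kappa$. Choose a smooth function $g:\R\to[0,1]$ which equals $1$ on $[c,\infty)$, vanishes near $-\infty$, and satisfies $0\leq g'\leq\delta/(2C^2)$. Put
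\begin{equation}
 \omega''=d\bigl(g(\rho)\,(d^c\rho+\lambda)\bigr)+\delta\gamma .
\end{equation}
Outside $V$, this is $\omega'+\delta\gamma$. On $V\setminus E$, it is
\begin{equation}
 g(\rho)\,\omega'+g'(\rho)\,d\rho\wedge(d^c\rho+\lambda)+\delta\kappa .
\end{equation}
Let $\kappa(v,Jv)=1$, and put $y=(d\rho(v)^2+d\rho(Jv)^2)^{1/2}$. By (\ref{ddc}),
\begin{equation}
 \omega''(v,Jv)\geq\delta+g'(\rho)\Bigl(\frac{y^2}{4}-Cy\Bigr)
 \geq\delta-C^2g'(\rho)\geq\frac\delta2 .
\end{equation}
So $\omega''$ tames $J$. Near $E$ it equals $dd^c\varphi$ with $\varphi=\delta\rho$.

(2) Choose $q_0>0$ such that $\omega''=dd^c\varphi$ on a neighborhood of $\{0<q\leq q_0\}$. Choose $A$ such that $\varphi>q-A+2$ on $\{q=q_0\}$. On $\{0<q\leq q_0\}$, replace $\varphi$ by a regularized maximum of $\varphi$ and $q-A$, equal to the maximum wherever the two differ by at least $1$ (see \cite[Lemma I.5.18]{De}). The new function is strictly plurisubharmonic. It equals $\varphi$ near $\{q=q_0\}$, and it equals $q-A$ near $E$. Its $dd^c$ is therefore the flat form near the singular points, and it glues with $\omega''$ to give $\overline\omega$.
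\end{proof}

\section{Proof of Main Theorem} \label{sect:proof}

\subsection{Proof of Theorem \ref{thm:orb}}

We keep the notation of Section \ref{sect:res}. Take the deformation $(\omega_t,\Omega_t)$ of Proposition \ref{prop:normal}, and choose $U'$ on which $\Omega_t=\Omega_0$ and $J_t=J_0$. Then $\Omega_t$ and $J_t$ descend to smooth families $\overline\Omega_t$ and $\overline J_t$ on $Y$, with $\overline\Omega_0=\Omega$. The structure $\overline J_1$ is integrable, and $\overline\Omega_1$ is holomorphic.

We have $H^2(U',\R)=H^2(E,\R)$, and $\omega^\ep=\ep\kappa$ near $E$. So Lemma \ref{lem:down} applies to each $\omega_t$. It gives a closed form $\overline\omega_t$ on $Y$ which tames $\overline J_t$ and equals $\omega_t$ on $Y_0=Y\setminus\pi(U)$. We take $\overline\omega_1$ K\"ahler. No continuity in $t$ is required here.

The links of the singular points are rational homology spheres. By the Mayer--Vietoris sequence, $H^2(Y,\R)\to H^2(Y_0,\R)$ is injective. On $Y_0$ we have $\omega^\ep=\omega$ and $\Omega_0=\Omega$. It follows that
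\begin{equation}
 [\overline\omega_t]=[\omega],\qquad [\overline\Omega_t]=[\Omega]\qquad(0\leq t\leq 1).
\end{equation}
Each $\overline\omega_s$ tames $\overline J_t$ for all $t$ near $s$. Choose finitely many $s_k$ whose intervals cover $[0,1]$, and a subordinate partition of unity $p_k(t)$. By convexity and Lemma \ref{lem:lin}(1),
\begin{equation} \label{final}
 \Bigl(\sum_kp_k(t)\,\overline\omega_{s_k},\ \overline\Omega_t\Bigr)
\end{equation}
is a deformation on $Y$. Its initial point is joined to $(\omega,\Omega)$ by linear interpolation of the first form.

Since $T$ is normalized, we have $\int\overline\omega_1^2=\int(\OP{Re}\overline\Omega_1)^2$. Theorem \ref{thm:yau} gives a K\"ahler form $\omega_*\in[\omega]$ on $(Y,\overline J_1)$ with $\omega_*^2=(\OP{Re}\overline\Omega_1)^2$. The triple $(\omega_*,\overline\Omega_1)$ is hyperk\"ahler. Another linear interpolation joins it to the endpoint of (\ref{final}). \qed

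\subsection{Group actions}

\begin{proof}[Proof of Main Theorem]
Let $T$ be normalized. The triple $|G|^{1/2}\,T$ descends to a normalized triple on the orbifold $X/G$. Apply Theorem \ref{thm:orb}, pull the deformation back to $X$, and divide by $|G|^{1/2}$. We obtain a $G$-invariant deformation from $T$ to a hyperk\"ahler triple. Its endpoint defines a $G$-invariant complex structure and a $G$-invariant nowhere vanishing holomorphic $2$-form. For this structure $X$ is a $K3$ surface or a complex torus.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:84}]
By Main Theorem, each pair is a $K3$ surface with a finite group of symplectic automorphisms. Conversely, such a group fixes the triple given by an averaged K\"ahler form and a holomorphic $2$-form. Smoothly conjugate pairs have conjugate images in $\OP{O}(\Lambda)$. Pairs with conjugate images lie in a connected family by Theorem \ref{thm:hol}, so they are smoothly conjugate by the equivariant form of Ehresmann's theorem. The count is now that of Theorem \ref{thm:hol}.
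\end{proof}

\section{Applications} \label{sect:app}

Main Theorem gives criteria for a smooth action to be holomorphic.

\begin{thm} \label{thm:criteria}
Let $X$ be a smooth manifold homeomorphic to a $K3$ surface, oriented so that $b^+=3$. For a finite subgroup $G$ of $\OP{Diff}(X)$, the following conditions are equivalent.
\begin{enumerate}
\item $X$ has a structure of a $K3$ surface on which $G$ acts holomorphically and symplectically.
\item There is a hypersymplectic triple $(\omega,\Omega)$ with $g^*\Omega=\Omega$ for all $g\in G$.
\item $G$ acts trivially on a maximal positive subspace of $H^2(X,\R)$, and it preserves a Riemannian metric for which every non-zero self-dual harmonic $2$-form vanishes nowhere.
\item There is a hyperk\"ahler metric on $X$, not assumed invariant, such that $g^*\omega_I$ tames $I$ for all $g\in G$ and all parallel complex structures $I$. Here $\omega_I$ is the K\"ahler form of $I$.
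\end{enumerate}
\end{thm}
\begin{proof}
Under (1), the Ricci-flat metric in an invariant K\"ahler class is invariant, and it satisfies (2)--(4). For the converses, it suffices to find an invariant hypersymplectic triple.

Assume (2). Since $\Omega$ determines $J$, the group preserves $J$. The average of $\omega$ over $G$ tames $J$, and Lemma \ref{lem:lin}(1) applies.

Assume (3). Any two $G$-invariant maximal positive subspaces of $H^2(X,\R)$ are isomorphic as representations, by orthogonal projection. So $G$ fixes every self-dual harmonic form. A basis of these forms is a hypersymplectic triple.

Assume (4), and average the hyperk\"ahler triple over $G$. Any non-trivial linear combination of the averaged forms is a positive multiple of the average of some $\omega_I$. It tames $I$, and hence its square is positive.
\end{proof}

\begin{rem}
Use the pointwise norm with $|\omega_I|=\sqrt2$. Then condition (4) holds as soon as $|g^*\omega_I-\omega_I|<1$ everywhere, for all $g$ and $I$. Thus a finite group which almost preserves a hyperk\"ahler triple is one of the standard ones. The constant does not depend on the curvature or the injectivity radius of the metric.
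\end{rem}

The next consequence concerns the individual symplectic forms. For $G=1$ it is stated in \cite{OA}, following a remark in \cite{FY}.

\begin{cor}
In the situation of Main Theorem, every non-trivial linear combination of the members of $T$ is the K\"ahler form of a $G$-invariant Ricci-flat K\"ahler structure on $X$.
\end{cor}
\begin{proof}
Along the invariant deformation, the combination gives a path of cohomologous $G$-invariant symplectic forms. The path ends at the K\"ahler form of an invariant Ricci-flat K\"ahler structure. Moser's argument with averaged primitives gives a $G$-equivariant isotopy, by which we pull this structure back.
\end{proof}

Finally, we allow the group to rotate the triple.

\begin{prop} \label{prop:rot}
Let $X$ be a closed simply connected $4$-manifold. Let $G\subset\OP{Diff}(X)$ be a finite group preserving the linear span of a hypersymplectic triple $T$. Then $G$ acts faithfully on $H^2(X,\Z)$. The same action on $H^2(X,\Z)$ is induced by an isometric action of $G$ for some hyperk\"ahler metric.
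\end{prop}
\begin{proof}
Normalize $T$. Then $g^*T=R_gT$ with $R_g\in\OP{O}(3)$. Pull-back preserves the sign of $b$ in (\ref{ab}), so $R_g\in\OP{SO}(3)$. An element acting trivially on cohomology fixes $T$. By Main Theorem it is an automorphism of a $K3$ surface, and so it is the identity by the Torelli theorem (see \cite[Chapter VIII]{BHPV}).

Let $T_1$ be a hyperk\"ahler triple obtained from $T$ by a deformation. The hyperk\"ahler triples $g^*T_1$ and $R_gT_1$ have the same classes. By the Torelli theorem and the uniqueness of Ricci-flat K\"ahler forms, there is a diffeomorphism $f_g$ with $f_g^*T_1=R_gT_1$ which acts as $g$ on cohomology. It is an isometry of the metric of $T_1$. Such isometries are determined by their action on cohomology, so $g\mapsto f_g$ is an action.
\end{proof}

We do not know whether the two actions in Proposition \ref{prop:rot} must be smoothly conjugate when $G$ moves the triple.

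\end{document}
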